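\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\cl}{cl}

\newcommand{\F}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Ci}{\mathbb C_\infty}
\newcommand{\OO}{\mathcal O}
\newcommand{\kb}{\overline k}
\newcommand{\ks}{k^{\mathrm{sep}}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\hh}{\mathrm h}
\newcommand{\pl}{\preccurlyeq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Multiplicative relations among Drinfeld singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

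\begin{document}

\maketitle

\begin{abstract}
We prove the analogue, for Drinfeld modules of rank~$2$ over $\F_q[T]$, of the theorem of Pila and Tsimerman on multiplicatively dependent singular moduli. The result is effective and holds for every~$q$: if a product of non-zero powers of~$n$ distinct non-zero singular moduli has degree~$d$ over $\F_q(T)$, then their CM heights are at most $(qd)^{\kappa(n)}$. More generally, a CM-point at which a rational function takes a value of bounded degree lies on a special subvariety of bounded complexity along which the function is constant. The bound does not depend on the multiplicities of the zeros and poles of the function. This extends the André--Oort theorem of Breuer to equations with unknown exponents.
\end{abstract}

\section{Introduction}

Let~$q$ be a power of a prime~$p$, and put $A=\F_q[T]$ and $k=\F_q(T)$. Let~$\Ci$ be the completion of an algebraic closure of $k_\infty=\F_q((1/T))$, with $|T|=q$. A lattice $\Lambda\subset\Ci$ of rank~$2$ defines a Drinfeld module $T+g_1\tau+g_2\tau^2$, with invariant $j(\Lambda)=g_1^{q+1}/g_2$. The number $x=j(\Lambda)$ is a \textsl{singular modulus} if the ring $\OO=\{\alpha\in\Ci:\alpha\Lambda\subset\Lambda\}$ is larger than~$A$. In this case~$\OO$ is an order in a quadratic extension~$K$ of~$k$ with a single place above~$\infty$, and~$x$ generates the ring class field of~$\OO$ over~$K$. We measure~$x$ by its \textsl{CM height}
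\[H(x)=\min\{|\alpha|^2:\alpha\in\OO\setminus A\}.\]
For odd~$q$, this is the absolute value of the discriminant of~$\OO$. Only finitely many singular moduli have CM height below a given bound. A \textsl{CM-point} of~$\Aff^n$ is a point whose coordinates are singular moduli.

For the classical singular moduli, attached to elliptic curves, multiplicative relations are governed by the following case of the Zilber--Pink conjecture.

\begin{theorem}[Pila and Tsimerman~\cite{PT17}]
\label{th:PT}
For each~$n$, only finitely many sets of~$n$ non-zero classical singular moduli are multiplicatively dependent and minimal for this property.
\end{theorem}

Fowler~\cite{Fo20} extended this theorem to other modular functions. Differences of singular moduli were treated by Aslanyan, Eterović and Fowler~\cite{AEF23} and by Fu and Zhao~\cite{FZ24}. The proof of Theorem~\ref{th:PT} takes complex logarithms and counts rational points on a definable set, and it gives no computable bound. An effective result for three singular moduli is due to Bilu, Gun and Tron~\cite{BGT26}.

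Less is known for Drinfeld modules. Let~$\Phi_N$ be the modular polynomial of level~$N$, for $N\in A$ monic. We call a subvariety of~$\Aff^n$ \textsl{special} if, after a permutation of the coordinates and for some $s\in\{0,\dots,n\}$, it is an irreducible component of a locus given by one equation
\begin{equation}
\label{eq:special}
X_i=a_i\qquad\text{or}\qquad\Phi_{N_i}(X_{r(i)},X_i)=0
\end{equation}
for each $i>s$. Here~$a_i$ is a singular modulus and $r(i)\le s$. Its \textsl{complexity} is the least $\Delta\ge1$ for which it has such a description with all $H(a_i)$ and all~$|N_i|$ at most~$\Delta$. The two results closest to ours are the following.

\begin{theorem}[Breuer~\cite{Br05}]
\label{th:breuer}
Let~$q$ be odd. An irreducible subvariety of~$\Aff^n$ contains a Zariski dense set of CM-points if and only if it is special.
\end{theorem}

\begin{theorem}[Anglès et al.~\cite{AABP24}]
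\label{th:hyperbola}
If $\gamma\in\overline{\F}_q[T]$ is non-zero and of degree at most $q^2-2$, then the equation $xy=\gamma$ has no solution in singular moduli.
\end{theorem}

Breuer's theorem is effective for curves. It was recently recovered by Binyamini, Novikov and Saettone~\cite{BNS26a,BNS26b} through the Pila--Zannier method. Singular moduli that are units, or $S$-units for a particular set~$S$, are studied in~\cite{AABP24,BPP26}.

Theorems~\ref{th:breuer} and~\ref{th:hyperbola} deal with equations of bounded degree. They do not apply to the equation $x_1^{m_1}\cdots x_n^{m_n}=1$ when the exponents are unknown, and to our knowledge the analogue of Theorem~\ref{th:PT} has remained open. The classical proof does not carry over, since the multiplicative group has no exponential map in characteristic~$p$. We settle this problem by means of the following general result. Throughout the introduction, $\kappa(n)$ denotes an effectively computable number depending only on~$n$.

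\begin{theorem}
\label{th:main}
Let $L/k$ be an extension of degree~$d$, and let $P_1,\dots,P_r\in L[X_1,\dots,X_n]$ be polynomials whose degrees have sum at most~$\delta$, where $\delta\ge1$. Let $m_1,\dots,m_r$ be arbitrary integers, and put $F=P_1^{m_1}\cdots P_r^{m_r}$. Let~$x$ be a CM-point at which no~$P_l$ vanishes, and assume that $F(x)\in L$. Then~$x$ lies on a special subvariety of complexity at most $(qd\delta)^{\kappa(n)}$ on which~$F$ is constant.
\end{theorem}

The bound depends neither on the exponents, nor on the heights of the coefficients, nor on the genus of~$L$. Even values of~$q$ are allowed, and so is the inseparable field $K=\F_q(\sqrt T)$.

Here are two immediate consequences. First, let $F_1,\dots,F_r$ be rational functions over~$\kb$, and let $\Gamma\subset\kb^\times$ be a group of finite rank. Away from the zeros and poles of the~$F_l$, the CM-points at which their values are multiplicatively dependent modulo~$\Gamma$ lie on finitely many special subvarieties, on each of which such a dependence holds identically. Second, suppose that the differences $x_i-x_l$ ($i<l$) of~$n$ distinct singular moduli are multiplicatively dependent modulo~$k^\times$. Then some $H(x_i)$ is at most $q^{\kappa(n)}$, or two of the~$x_i$ are linked by an isogeny of degree at most $q^{\kappa(n)}$.

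For the values of a single function of one variable, special subvarieties of positive dimension do not occur.

\begin{theorem}
\label{th:main-2}
Let $L/k$ be an extension of degree~$d$, and let $f\in L(X)$ be a rational function of degree $\delta\ge1$. Let $x_1,\dots,x_n$ be distinct singular moduli, none of which is a zero or a pole of~$f$, and let $m_1,\dots,m_n$ be non-zero integers. Assume that
\[f(x_1)^{m_1}\cdots f(x_n)^{m_n}\in L.\]
Then $H(x_i)\le(qd\delta)^{\kappa(n)}$ for every~$i$.
\end{theorem}

The case $f=X$, $L=k$ contains an effective analogue of Theorem~\ref{th:PT}. Polynomial growth in~$d$ cannot be avoided, because a singular modulus~$x$ has degree at most $6H(x)$ over~$k$. We have not tried to obtain a good value of~$\kappa(n)$.

The idea is to differentiate the relation with respect to~$T$. The logarithmic derivative only sees the exponents modulo~$p$, so it gives a relation of bounded degree between the singular moduli and their derivatives. This device is familiar from unit equations over function fields~\cite{Ma84,Vo98}. We study the resulting relation by comparing the Galois action with a Hecke correspondence, as Edixhoven~\cite{Ed05} and Breuer~\cite{Br05} do for relations without derivatives. The derivatives are disposed of by a computation at the cusp (Lemma~\ref{lem:cusp}). For two singular moduli we pass to a dominant conjugate and then compare the two orders, a technique taken from~\cite{BMZ13,Al15} and~\cite[Section~3.1]{Ri19}. The argument with trees in Section~\ref{sec:main-2} is modelled on one in~\cite{PT17}.

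\section{Preliminaries and main lemmas}

\subsection{Conventions}

Logarithms are to the base~$q$, and $\log^+t=\log\max\{1,t\}$. For $Y\ge2$ we write $X\pl Y$ if $X\le Y^\kappa$, where~$\kappa$ is effectively computable and depends only on~$n$. We shall often use the implication
\begin{equation}
\label{eq:absorb}
H\pl Y\log(qH)\implies H\pl Y\qquad(H\ge1,\ Y\ge2),
\end{equation}
which holds because $\log(qH)^\kappa\ll_\kappa H^{1/2}$.

We put $G_k=\Aut(\kb/k)$. The derivation $\partial=d/dT$ extends uniquely to~$\ks$, where it commutes with~$G_k$. Its kernel on a separable algebraic extension~$k'$ of~$k$ is $(k')^p$. If~$P$ is a polynomial or a Laurent series, $P^\partial$ is obtained by applying~$\partial$ to its coefficients, and $P^{(e)}$ by raising them to the power~$e$. A variable written as a subscript indicates a partial derivative. The degree of a polynomial is its total degree.

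\subsection{Isogenies and modular polynomials}
\label{ssec:modular}

For $x,y\in\kb$, let $\rho(x,y)$ be the least index $[\Lambda:\Lambda']$, where $\Lambda'\subset\Lambda$ are lattices with invariants~$y$ and~$x$. We put $\rho(x,y)=\infty$ if there are no such lattices. A minimal quotient $\Lambda/\Lambda'$ is cyclic, so a finite $\rho(x,y)$ equals~$|N|$ for some~$N$ with $\Phi_N(x,y)=0$. The function~$\rho$ is symmetric and $G_k$-invariant, and $\rho(x,z)\le\rho(x,y)\rho(y,z)$. Counting sublattices by their Hermite forms gives
\begin{equation}
\label{eq:ball}
\#\{y:\rho(x,y)\le B\}\le\sum_{\substack{a,b\text{ monic}\\|ab|\le B}}|b|\le3B^2.
\end{equation}
If $N\Lambda\subset\Lambda'\subset\Lambda$ and~$\alpha$ preserves~$\Lambda$, then $N\alpha$ preserves~$\Lambda'$. Hence, for singular moduli,
\begin{equation}
\label{eq:Hrho}
H(y)\le\rho(x,y)^2H(x).
\end{equation}

We use the following standard facts.

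\begin{description}
\item[(M1)] For $N\ne1$, the polynomial $\Phi_N\in A[X,Y]$ is symmetric and absolutely irreducible, and it is monic and separable in each variable. Its degree in each variable is $|N|\prod_{\pp\mid N}(1+|\pp|^{-1})$. See~\cite{Ba92}. We put $\Phi_1=Y-X$.

\item[(M2)] Let~$\pp$ be a prime of even degree, with $Q=|\pp|>11$, and let $k_0\supset k$ be algebraically closed. The splitting field of $\Phi_\pp(X,Y)$ over $k_0(X)$ has Galois group $G=\PSL_2(\F_Q)$. Its ramification index is at least~$Q$ above $X=\infty$, and at most $q+1$ elsewhere. See~\cite[Section~1]{Br05} and~\cite{Ge86}. The group~$G$ is simple and non-abelian, and has no proper subgroup of index at most~$Q$ \cite[II.8.28]{Hu67}.

\item[(M3)] The expansion of~$j$ at the cusp is a series $J(w)=-w^{q-1}+\cdots$ in $A((1/w))$, and
\[\Phi_\pp\bigl(J(w),J(C_\pp(w))\bigr)=0.\]
Here $C_\pp(w)=\pp w+\dots+w^{|\pp|}\in A[w]$ is the Carlitz polynomial of the monic prime~$\pp$, which is $\F_q$-linear. See~\cite{Ge88,Ba92}.
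\end{description}

When $p=2$, squaring is an automorphism of~$k_0$, so (M1) and (M2) also hold for the polynomials $\Phi_N^{(2)}$.

\subsection{The conjugates of a singular modulus}
\label{ssec:conj}

Let~$x$ be a singular modulus with order $\OO=A+\mathfrak f\OO_K$, and put $\cl(x)=\#\Pic(\OO)$. The main theorem of complex multiplication~\cite{Ha79,Ge83} says the following. The number~$x$ is integral over~$A$. The extension $K(x)/K$ is abelian, and the Artin map identifies its Galois group with $\Pic(\OO)=\widehat K^\times/K^\times\widehat\OO^\times$, where $\widehat K^\times$ is the group of finite idèles. A prime~$\PP$ not dividing~$\mathfrak f$ acts by $j(\Lambda)\mapsto j((\PP\cap\OO)^{-1}\Lambda)$.

Thus the conjugates of~$x$ over~$k$ are the $\cl(x)$ singular moduli with order~$\OO$, and $\Pic(\OO)$ permutes them simply transitively. We call $j(\OO)$ the \textsl{dominant} conjugate.

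\begin{lemma}
\label{lem:square}
Let $\sigma\in G_k$. If $K/k$ is inseparable, or if~$\sigma$ acts non-trivially on~$K$, then $\sigma^2x=x$.
\end{lemma}

\begin{proof}
In the first case the square of any element of~$K$ lies in~$k$, so $\Pic(\OO)$ is killed by~$2$. In the second case conjugation by~$\sigma$ inverts $\Pic(\OO)$. Writing $\sigma x=cx$ with $c\in\Pic(\OO)$, we get $\sigma^2x=c^{-1}\sigma x=x$.
\end{proof}

Put $e(x)=1$ if $K/k$ is separable, and $e(x)=2$ otherwise. In the latter case $p=2$ and $K=\F_q(\sqrt T)$. In both cases
\[u(x)=x^{e(x)}\]
belongs to~$\ks$ and has degree $\cl(x)$ over~$k$. The next fact is due to Schweizer~\cite{Sc97}.

\begin{lemma}
\label{lem:insep}
If $e(x)=2$, then $\partial u(x)\ne0$.
\end{lemma}

\begin{proof}
Otherwise $x\in\ks$. The corresponding Drinfeld module and its torsion points are then defined over~$\ks$, so all isogenous modules have invariants in~$\ks$. One of these modules is $(\sqrt T+\tau)^2$. Its invariant $(\sqrt T+\sqrt T^{\,q})^{q+1}$ lies in $K\setminus k$, a contradiction.
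\end{proof}

Let $\Omega=\Ci\setminus k_\infty$, and write $j(z)=j(A+Az)$ for $z\in\Omega$. Every lattice is homothetic to some $A+Az$ with~$z$ \textsl{reduced}, that is, with $|z-c|\ge|z|\ge1$ for all $c\in k_\infty$. If $x=j(z)$ with~$z$ reduced, then $\OO=A+Aaz$ for some $a\in A$, and $H(x)=|az|^2$. The number~$az$ is again reduced. It follows that $|\mathfrak f|^2\le H(x)$ and that
\begin{equation}
\label{eq:reduced}
\rho(x,j(\OO))\le|a|=H(x)^{1/2}/|z|.
\end{equation}
By~\eqref{eq:ball}, this gives
\begin{equation}
\label{eq:cl-upper}
\cl(x)\le3H(x).
\end{equation}
The trace and the norm of~$az$ determine~$\OO$, and have absolute value at most $H(x)$. So the number of singular moduli with CM height at most~$B$ is $\pl qB$.

\subsection{Split primes and class numbers}

We say that a monic prime $\pp\in A$ is \textsl{good} for~$x$ if $\pp\nmid\mathfrak f$ and if, when $K/k$ is separable, $\pp$ splits in~$K$. The primes of~$K$ above a good prime have residue field $A/\pp$. Hence any Frobenius element $\sigma\in G_k$ at~$\pp$ satisfies
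\begin{equation}
\label{eq:frob}
\Phi_\pp(x,\sigma x)=0.
\end{equation}

\begin{lemma}
\label{lem:primes}
Let $x_1,\dots,x_s$, with $s\le n$, be singular moduli of CM height at most~$H$, and let $B\ge q\log(qH)$. There is an even integer~$m$, with $B<q^m\pl B$, such that more than~$B$ primes of degree~$m$ are good for all the~$x_i$.
\end{lemma}

\begin{proof}
The field~$K_i$ of~$x_i$ is generated over~$\F_q$ by~$T$ and an integral element~$\alpha$ with $|\alpha|^2\le H$. The polar divisor of~$\alpha$ has degree at most $\log H$, so~$K_i$ has genus at most $\log H$ by Riemann's inequality. Let~$E$ be the compositum of $\F_{q^2}(T)$ and of the separable fields~$K_i$. It has constant field~$\F_{q^2}$ and degree at most~$2^n$ over $\F_{q^2}(T)$. By Castelnuovo's inequality, its genus is $O_n(\log(qH))$. For both inequalities, see~\cite[Section~3.11]{St09}.

By Weil's bound, the number of primes of even degree~$m$ that split completely in~$E$ is at least
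\[\frac{q^m}{2^nm}-O_n\bigl(q^{m/2}\log(qH)\bigr),\]
with an effective constant. At most $n\log H$ primes divide one of the conductors. It suffices to take the least even~$m$ for which~$q^m$ exceeds a suitable power of~$B$.
\end{proof}

\begin{lemma}
\label{lem:class}
We have $H(x)\pl q\cl(x)$. If $K/k$ is separable, then even $H(x)\pl q\cdot\#\Pic(\OO)^2$, where $\Pic(\OO)^2$ is the subgroup of squares.
\end{lemma}

\begin{proof}
Let~$c$ be the order of $\Pic(\OO)^2$ in the separable case, and of $\Pic(\OO)$ in the inseparable case. Apply Lemma~\ref{lem:primes} with $B=qc\log(qH(x))$, and choose a prime ideal of~$\OO$ above each of the good primes obtained.

In the separable case, two of these ideals, say~$\PP_1$ and~$\PP_2$, have squares in the same class, so that $\PP_1^2\overline\PP_2^{\,2}$ is principal. In the inseparable case, two of them lie in the same class, so that $\PP_1\PP_2$ is principal. In either case the factorization of the ideal shows that its generator~$\beta$ is not in~$A$. Therefore $H(x)\le|\beta|^2\le q^{4m}\pl B$, and we conclude by~\eqref{eq:absorb}.
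\end{proof}

\subsection{Size and height of a singular modulus}

Let $j(z)$ be a singular modulus with~$z$ reduced, and put $\nu=\lceil\log|z|\rceil$. If $\nu=0$, then $\log|j(z)|\le q$. If $\nu\ge1$, then $\log|j(z)|$ equals $q^{\nu+1}$ or $(q+1)q^\nu/2$. These formulas are due to Brown~\cite{Br92} for odd~$q$, and to Hsia and Yu~\cite{HY98} for even~$q$. All cases are collected in~\cite[Section~2.3]{AABP24}.

We denote by~$\hh$ the absolute logarithmic Weil height, normalized by $\hh(T)=1$. The height of a polynomial is that of the projective point formed by its coefficients.

\begin{lemma}
\label{lem:size}
Let~$x$ be a singular modulus with order~$\OO$, and put $H=H(x)$. Then
\[\log^+|x|\le\frac{q^2H^{1/2}}{\rho(x,j(\OO))}\qquad\text{and}\qquad\hh(x)\le\frac{4q^2H^{1/2}}{\cl(x)^{1/3}}.\]
Moreover, $\log|j(\OO)|\ge H^{1/2}$ if $H>1$.
\end{lemma}

\begin{proof}
The formulas above give $\log^+|j(z)|\le q^2|z|$, and $\log|j(z)|\ge|z|$ when $|z|>1$. Together with~\eqref{eq:reduced}, this proves the first and the last assertions.

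Since~$x$ is integral, $\hh(x)$ is the mean of $\log^+|y|$ over the conjugates~$y$ of~$x$. By~\eqref{eq:ball}, at most $3\cl(x)^{2/3}$ of them satisfy $\rho(y,j(\OO))\le\cl(x)^{1/3}$. Applying the first assertion separately to these conjugates and to the others gives the bound for $\hh(x)$.
\end{proof}

\subsection{Differentiating the modular equation}

The next lemma says that a Hecke correspondence of large level cannot preserve a formula of small degree for~$\partial x$ in terms of~$x$. In its statement, $X'$ and~$Y'$ are just names of field elements.

\begin{lemma}
\label{lem:cusp}
Let~$\pp$ be a monic prime of even degree with $Q=|\pp|>\max\{11,\delta\}$. Let $\Psi=\Phi_\pp^{(e)}$, where $e=1$ or $e=p=2$. Let~$X$ be transcendental over an algebraically closed field $k_0\supset k$, and let $Y,X',Y'$ be algebraic over $k_0(X)$, with
\[\Psi(X,Y)=0,\qquad\Psi_X(X,Y)X'+\Psi_Y(X,Y)Y'+\Psi^\partial(X,Y)=0.\]
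Assume that~$X'$ has degree at most~$\delta$ over $k_0(X)$, and that~$Y'$ has degree at most~$\delta$ over $k_0(Y)$. Then $e=2$ and $X'=0$.
\end{lemma}

\begin{proof}
In this proof we write $J$, $C$ and~$\pi$ for $J^{(e)}$, $C_\pp^{(e)}$ and~$\pp^e$. Thus $C_w=\pi$ and $J_w\ne0$. We begin with a remark on series $r_0,r_1\in k_0((1/w))$ and a constant $\lambda\in k_0^\times$ with $\lambda^2\ne1$:
\begin{equation}
\label{eq:remark}
r_1\circ C=\lambda r_0\quad\text{and}\quad r_0\circ C=\lambda r_1\quad\implies\quad r_0=r_1=0.
\end{equation}
Indeed, otherwise both series are non-zero. Their leading terms $c_iw^{a_i}$ satisfy $a_0=Qa_1$ and $a_1=Qa_0$, as well as $c_1=\lambda c_0$ and $c_0=\lambda c_1$. This forces $\lambda^2=1$.

Let $\mu_0(X,Z)$ and $\mu_1(Y,Z)$ be the minimal polynomials of~$X'$ over $k_0(X)$ and of~$Y'$ over $k_0(Y)$. By~(M2), the splitting field of~$\Psi$ over $k_0(X)$ is linearly disjoint from every extension of degree at most~$\delta$. So~$\mu_0$ remains irreducible over $k_0(X,Y)$, and by symmetry so does~$\mu_1$. Consequently they have the same degree~$m$, and the affine map
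\[\mathcal L(Z)=-(\Psi_XZ+\Psi^\partial)/\Psi_Y,\]
which sends~$X'$ to~$Y'$, satisfies $\mu_1(Y,\mathcal L(Z))=c\,\mu_0(X,Z)$ for some $c\in k_0(X,Y)^\times$.

Embed $k_0(X,Y)$ in $k_0((1/w))$ by $X=J$ and $Y=J\circ C$. Differentiating the identity $\Psi(J,J\circ C)=0$ with respect to~$w$ and to~$T$, we find
\[\mathcal L(J_wZ+J^\partial)=(J_w\circ C)\,(\pi Z+C^\partial)+J^\partial\circ C.\]
Let $\theta_i(w,Z)$ be the monic polynomial in~$Z$ proportional to $\mu_i(J,J_wZ+J^\partial)$. We obtain the first of the two identities
\begin{equation}
\label{eq:theta}
\theta_1(C,\pi Z+C^\partial)=\pi^m\theta_0(w,Z),\qquad\theta_0(C,\pi Z+C^\partial)=\pi^m\theta_1(w,Z).
\end{equation}
Since~$\Psi$ is symmetric, the second follows from the embedding $Y=J$, $X=J\circ C$.

Form the monic polynomial whose roots are the~$m^2$ differences of two roots of~$\theta_i$, counted with multiplicity. For $\nu\ge1$, let~$r_{i,\nu}$ be its coefficient in degree $m^2-\nu$. By~\eqref{eq:theta}, the pair $r_{0,\nu},r_{1,\nu}$ satisfies the hypothesis of~\eqref{eq:remark} with $\lambda=\pi^\nu$. So all these coefficients vanish, and each~$\theta_i$ has a single distinct root. As the~$\mu_i$ are irreducible, $m$ is a power of~$p$, possibly~$1$, and $\theta_i=Z^m-r_i$ with $r_i\in k_0((1/w))$. Now~\eqref{eq:theta} reads
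\begin{equation}
\label{eq:r}
r_1\circ C=\pi^mr_0+(C^\partial)^m,\qquad r_0\circ C=\pi^mr_1+(C^\partial)^m.
\end{equation}

If $e=2$, then $C^\partial=J^\partial=0$. Hence $r_0=0$ by~\eqref{eq:remark}, so $\mu_0=Z^m$ and $X'=0$.

Suppose that $e=1$. The series $r=r_1-r_0$ satisfies $r\circ C=-\pp^mr$, so $r=0$ by~\eqref{eq:remark}. Let $b(w)=\sum_{\nu\ge1}b_\nu w^\nu$ be the part of~$r_0$ with positive exponents. Then~\eqref{eq:r} gives the polynomial identity
\[b\circ C=\pp^mb+(C^\partial)^m,\qquad\text{where}\quad C\equiv\pp w,\quad C^\partial\equiv(\partial\pp)w\pmod{w^2}.\]
If $b_\nu\ne0$ for some $\nu<m$, the least such~$\nu$ gives $\pp^\nu=\pp^m$, which is absurd. Otherwise the coefficient of~$w^m$ gives $\partial\pp=0$. This is also absurd, because~$\pp$ is irreducible over the perfect field~$\F_q$.
\end{proof}

\section{Relations between singular moduli and their derivatives}

This section is devoted to the following statement.

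\begin{proposition}
\label{prop:diff}
Let $x_1,\dots,x_s$, with $1\le s\le n$, be singular moduli of CM height at most~$H$, and put $u_i=u(x_i)$. Assume that a non-zero polynomial over~$k$ of degree at most~$\delta$ vanishes at $(u_1,\dots,u_s,\partial u_1,\dots,\partial u_s)$. Then one of the numbers $H(x_i)$, or one of the numbers $\rho(x_i,x_l)$ with $i\ne l$, is $\pl q\delta\log(qH)$.
\end{proposition}

\subsection{Reduction}
\label{ssec:red}

Put $M=q\delta\log(qH)$. For $I'\subset I\subset\{1,\dots,s\}$, consider the point
\[v=\bigl((u_i)_{i\in I},(\partial u_i)_{i\in I'}\bigr),\]
and let $U_i,U_i'$ be the corresponding variables. We prove that the conclusion holds whenever a non-zero polynomial~$P$ over~$k$ of degree at most~$\delta$ vanishes at such a point. We argue by induction on the number of coordinates of~$v$. There are at most~$2n$ steps, so at each step we may replace~$\delta$ by a number that is $\pl M$.

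If~$v$ has a single coordinate~$u_i$, then $\cl(x_i)\le\delta$, and Lemma~\ref{lem:class} applies. Assume from now on that~$v$ has at least two coordinates and that~$P$ is irreducible over~$k$. The \textsl{removable} variables are the~$U_i'$ if $I'\ne\emptyset$, and the~$U_i$ if $I'=\emptyset$. By induction, we may assume that~$P$ involves every removable variable.

By Lemma~\ref{lem:primes}, there is a prime~$\pp$ of even degree, good for all the~$x_i$, such that $Q=|\pp|$ satisfies
\[12q\delta<Q\pl M.\]
Let~$\sigma$ be a Frobenius element at~$\pp$, and put $\Psi_i=\Phi_\pp^{(e(x_i))}$. By~\eqref{eq:frob} we have $\Psi_i(u_i,\sigma u_i)=0$. Differentiating, we get
\begin{equation}
\label{eq:diff-hecke}
\Psi_{i,X}\,\partial u_i+\Psi_{i,Y}\,\sigma(\partial u_i)+\Psi_i^\partial=0\qquad\text{at }(u_i,\sigma u_i).
\end{equation}
Introduce new variables~$V_i$ for $i\in I$. For $i\in I'$, put
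\begin{equation}
\label{eq:Vprime}
V_i'=-\frac{\Psi_{i,X}(U_i,V_i)\,U_i'+\Psi_i^\partial(U_i,V_i)}{\Psi_{i,Y}(U_i,V_i)}.
\end{equation}
The expression $P(V,V')\prod_{i\in I'}\Psi_{i,Y}(U_i,V_i)^{\deg P}$ is a polynomial in $U,U',V$. Let $P^*\in k[U,U']$ be its product over all choices of roots~$V_i$ of the monic polynomials $\Psi_i(U_i,Y)$. Then $\deg P^*\pl M$. Moreover $P^*(v)=0$, by~\eqref{eq:diff-hecke} and because $P(\sigma v)=0$.

Suppose that~$P$ does not divide~$P^*$. Their resultant with respect to a removable variable is then non-zero, has degree $\pl M$, and vanishes at the remaining coordinates of~$v$. The induction hypothesis finishes the proof in this case.

So we may assume that~$P$ divides~$P^*$. Let~$W$ be an irreducible component over~$\kb$ of the hypersurface $P=0$, and put $E=\kb(W)$. We now regard $U_i,U_i'$ as elements of~$E$. The irreducible factors of~$P$ over~$\kb$ are conjugate, so each of them involves every removable variable. This gives the following property.

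\begin{description}
\item[(A)] If one removable variable is omitted, the other variables are algebraically independent over~$\kb$, and~$E$ has degree at most~$\delta$ over the field they generate.
\end{description}

In particular, each~$U_i$ is transcendental over~$\kb$. By~(M1), neither $\Psi_{i,X}$ nor $\Psi_{i,Y}$ vanishes at $(U_i,V_i)$ when~$V_i$ is a root of $\Psi_i(U_i,Y)$. Since~$P^*$ vanishes on~$W$, we obtain a second property.

\begin{description}
\item[(B)] There are roots $V_i\in\overline E$ of the polynomials $\Psi_i(U_i,Y)$ such that $P(V,V')=0$, with~$V'$ given by~\eqref{eq:Vprime}.
\end{description}

\subsection{The case $I'\ne\emptyset$}

Fix $l\in I'$. Let $k_0\subset\overline E$ be the algebraic closure of the field generated over~$\kb$ by the $U_i,U_i'$ with $i\ne l$. By~(A), the element~$U_l$ is transcendental over~$k_0$, and~$U_l'$ has degree at most~$\delta$ over $k_0(U_l)$.

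The elements $V_i,V_i'$ with $i\ne l$ belong to~$k_0$. Together with~$V_l$, they are algebraically independent over~$\kb$, because the corresponding $U_i,U_i'$ and~$U_l$ are algebraic over the field they generate. Since~$P$ involves~$U_l'$, property~(B) shows that~$V_l'$ has degree at most~$\delta$ over $k_0(V_l)$.

Lemma~\ref{lem:cusp} now gives $e(x_l)=2$ and $U_l'=0$ on~$W$. Thus~$P$ is a constant multiple of the variable~$U_l'$, and $\partial u_l=0$. This contradicts Lemma~\ref{lem:insep}, so the case $I'\ne\emptyset$ does not occur.

\subsection{The case $I'=\emptyset$}

\subsubsection{Eliminating three or more variables}

Let~$E_i$ be the splitting field of $\Psi_i(U_i,Y)$ over~$E$. Let $\Gamma\subset G^I$ be the Galois group of the compositum of the~$E_i$ over~$E$, with~$G$ as in~(M2). Fix $l\in I$. By~(A) and~(M2), the projection of~$\Gamma$ to $G^{I\setminus\{l\}}$ has index at most $\delta<Q$. It therefore meets every factor in a subgroup of index less than~$Q$, and so contains that factor. Hence the projection is surjective.

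On the other hand, $\Gamma$ does not contain the $l$-th factor of~$G^I$. If it did, we could replace~$V_l$ in~(B) by any of the $Q+1$ roots of $\Psi_l(U_l,Y)$, keeping the other~$V_i$ fixed. The latter are algebraically independent, so we would obtain $Q+1$ roots of a non-zero polynomial of degree at most~$\delta$. The intersection of~$\Gamma$ with the $l$-th factor is normal in the simple group~$G$, and is therefore trivial.

Suppose that~$I$ contains three distinct indices $a,b,l$, and choose $g,g'\in G$ that do not commute. By surjectivity, $\Gamma$ contains an element that is trivial outside $\{a,l\}$ and has $l$-th component~$g$. It also contains an element that is trivial outside $\{b,l\}$ and has $l$-th component~$g'$. Their commutator is a non-trivial element of the $l$-th factor, which is impossible.

\subsubsection{Two variables: the dominant conjugate}

We may now assume that $I=\{1,2\}$. Since~$\Gamma$ meets both factors trivially, $E_1=E_2$. By~(M2), the ramification index of $E_1/E$ at a pole of~$U_1$ is at least $Q/\delta>q+1$. The ramification index of $E_2/E$ is at most $q+1$ wherever~$U_2$ is finite. So every pole of~$U_1$ is a pole of~$U_2$, and conversely. Thus each of $U_1,U_2$ is integral over the $\kb$-algebra generated by the other. It follows that the leading coefficient of~$P$ with respect to either variable is constant.

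Let $\OO_i=A+\mathfrak f_i\OO_{K_i}$ be the order of~$x_i$, put $H_i=H(x_i)$, and assume that $H_1\ge H_2$. In view of Lemma~\ref{lem:class}, we may suppose that
\begin{equation}
\label{eq:cl-large}
\cl(x_1),\ \cl(x_2)>(128q^2\delta^3)^3.
\end{equation}
In particular, $H_1>1$ by~\eqref{eq:cl-upper}.

We first bound the height of~$P$. Up to a constant factor, $P=P_0^{p^\nu}$ for some $\nu\ge0$, where~$P_0$ is the product of the distinct irreducible factors of~$P$ over~$\kb$. The group~$G_k$ permutes these factors transitively, and there are at most~$\delta$ of them. By~\eqref{eq:cl-large}, each of them vanishes at more than~$\delta^2$ conjugates of $(u_1,u_2)$. By Bézout's theorem, $P_0$ is, up to a constant factor, the only polynomial of degree at most $\deg P_0$ that vanishes at all these conjugates.

The coefficients of~$P_0$ are therefore proportional to minors, of size at most~$4\delta^2$, of a matrix whose rows have height at most $(\deg P_0)(\hh(u_1)+\hh(u_2))$. As $\hh(u_i)\le2\hh(x_i)$, Lemma~\ref{lem:size} and~\eqref{eq:cl-large} give
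\begin{equation}
\label{eq:hP}
\hh(P)=p^\nu\hh(P_0)\le4\delta^3\bigl(\hh(u_1)+\hh(u_2)\bigr)\le\tfrac12H_1^{1/2}.
\end{equation}

After conjugating the pair $(x_1,x_2)$, we may assume that $x_1=j(\OO_1)$ is dominant. Normalize~$P$ to be monic in~$U_1$. Its coefficients lie in~$k$, so their absolute values are at most $q^{\hh(P)}$. The equation $P(u_1,u_2)=0$ and Lemma~\ref{lem:size} yield
\[H_1^{1/2}\le\log|u_1|\le\hh(P)+\delta\log^+|u_2|\le\frac12H_1^{1/2}+\frac{2q^2\delta H_1^{1/2}}{\rho(x_2,j(\OO_2))}.\]
Hence
\begin{equation}
\label{eq:near-dominant}
\rho(x_2,j(\OO_2))\le4q^2\delta.
\end{equation}

\subsubsection{Two variables: comparing the orders}

The equation $P(u_1,u_2)=0$ shows that the orbit of either of $x_1,x_2$ under the stabilizer of the other in~$G_k$ has at most~$\delta$ elements. The rest of the argument is symmetric in the two indices.

Suppose that $K_1\ne K_2$. One of these fields, say~$K_2$, is separable over~$k$. Consider the elements of~$G_k$ that act trivially on~$K_2$ and, if~$K_1$ is separable, non-trivially on~$K_1$. Their images in $\Pic(\OO_2)$ fill a coset of a subgroup of index at most~$2$. Their squares fix~$x_1$ by Lemma~\ref{lem:square}, and so have at most~$\delta$ distinct images in $\Pic(\OO_2)$. Hence $\#\Pic(\OO_2)^2\le2\delta$, and $H_2\pl q\delta$ by Lemma~\ref{lem:class}.

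Suppose finally that $K_1=K_2=K$. Put $\mathfrak f=\gcd(\mathfrak f_1,\mathfrak f_2)$ and $\mathfrak g=\mathfrak f_2/\mathfrak f$, so that $\OO_1\cap\OO_2=A+\mathfrak g\OO_1$. The group $\widehat\OO_1^\times$ fixes~$x_1$, and the stabilizer of~$x_2$ in it is $\widehat\OO_1^\times\cap\OO_K^\times\widehat\OO_2^\times$. Since $[\OO_K^\times:\F_q^\times]\le q+1$, we obtain
\[(q+1)\delta\ge[\widehat\OO_1^\times:\widehat\OO_1^\times\cap\widehat\OO_2^\times]=\frac{\#(\OO_1/\mathfrak g\OO_1)^\times}{\#(A/\mathfrak g)^\times}\ge|\mathfrak g|\prod_{\ell\mid\mathfrak g}\Bigl(1-\frac1{|\ell|}\Bigr)\ge\frac12|\mathfrak g|^{1/2}.\]
Thus $|\mathfrak f_2/\mathfrak f|\pl q\delta$, and likewise $|\mathfrak f_1/\mathfrak f|\pl q\delta$. These are the indices of~$\OO_2$ and~$\OO_1$ in $A+\mathfrak f\OO_K$, so $\rho(j(\OO_1),j(\OO_2))\pl q\delta$. Combining this with~\eqref{eq:near-dominant}, we get $\rho(x_1,x_2)\pl q\delta$. This completes the proof of Proposition~\ref{prop:diff}.\qed

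\section{Proof of Theorem~\ref{th:main}}

We first prove a weaker statement, in which the bound still depends on the point.

\begin{proposition}
\label{prop:log}
Under the assumptions of Theorem~\ref{th:main}, put $H=\max_iH(x_i)$. Then~$x$ lies on a special subvariety of complexity $\pl qd\delta\log(qH)$ on which~$F$ is constant.
\end{proposition}

\subsection{Reduction}

Put $M=qd\delta\log(qH)$. Let $\lambda\ge2$ be an integer, to be chosen below in terms of~$n$. There are at most~$n^2$ numbers $H(x_i)$ and $\rho(x_i,x_l)$ with $i<l$. Hence, for some $t\in\{0,\dots,n^2\}$ and $R=M^{\lambda^t}$, none of them lies in the interval $(R,R^\lambda]$.

Let $I_0=\{i:H(x_i)\le R\}$. On the remaining indices, the relation $\rho(x_i,x_l)\le R$ is an equivalence relation, because $R^2\le R^\lambda$. Renumber the coordinates so that $1,\dots,s$ represent its classes. Then~$x$ satisfies a system of the form~\eqref{eq:special}, with $a_i=x_i$ for $i\in I_0$ and with $|N_i|\le R$ for the other indices $i>s$. Let~$S$ be an irreducible component of this locus that contains~$x$. Its complexity is at most~$R$, and $R\pl M$ once~$\lambda$ is fixed.

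It remains to show that~$F$ is constant on~$S$. We may assume that $s\ge1$. In all the estimates ``$\pl R$'' below, the implied exponent is independent of~$\lambda$.

We first get rid of inseparability. Let~$L_0$ be the separable closure of~$k$ in~$L$. Raise all the~$P_l$ to the power $p[L:L_0]\le qd$, which does not affect whether~$F$ is constant on~$S$. They become polynomials over~$L_0$ in the variables $U_i=X_i^{e(x_i)}$, and the sum of their degrees is at most $qd\delta$. We keep the names~$P_l$ and~$F$. Writing $u_i=u(x_i)$, we have
\[y=F(u_1,\dots,u_n)\in L_0^\times.\]
The field $k'=L_0(u_i:i\in I_0)$ is separable over~$k$, and $[k':k]\pl R$ by~\eqref{eq:cl-upper}.

Let~$\mathcal A$ be the $k'$-algebra generated by the functions $U_1,\dots,U_n$ on~$S$, and let~$\mathcal E$ be its fraction field. For $i>s$, the function~$U_i$ is either an element of~$k'$ or a root of $\Phi_{N_i}^{(e(x_i))}(U_{r(i)},Y)$. So~$\mathcal A$ is integral over the polynomial ring $\mathcal A_0=k'[U_1,\dots,U_s]$. Moreover, $\mathcal E$ is separable of degree $\pl R$ over the fraction field~$\mathcal E_0$ of~$\mathcal A_0$.

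\subsection{Extracting $p$-th roots}

We show that $F/y$ is a $p^\nu$-th power in~$\mathcal E$ for every $\nu\ge0$. Since~$\mathcal E$ is finitely generated over~$\F_p$, this implies that $F/y$ is algebraic over~$\F_p$, and hence that~$F$ is constant on~$S$.

Assume that $F/y=g^{p^\nu}$ with $g\in\mathcal E$. We have to prove that $g\in\mathcal E^p$. Write $m_l=p^{\nu+1}b_l+t_l$ with $0\le t_l<p^{\nu+1}$, and put $g_1=g\prod_lP_l^{-pb_l}$. It suffices to prove that $g_1\in\mathcal E^p$. We have
\begin{equation}
\label{eq:g1}
g_1^{p^\nu}=y^{-1}\prod_lP_l^{t_l}.
\end{equation}
Thus~$g_1$ is integral over~$\mathcal A_0$, and its monic minimal polynomial~$\Theta$ over~$\mathcal E_0$ belongs to $\mathcal A_0[Z]$.

The degree of~$\Theta$ is bounded independently of~$\nu$ and of the~$m_l$. To see this, extend the valuation $-\deg$ of~$\mathcal E_0$ to an algebraic closure. By~(M1), all conjugates of all the~$U_i$ have degree $\pl R$. Since $0\le t_l/p^\nu<p\le R$, equation~\eqref{eq:g1} shows that the same is true for the conjugates of~$g_1$. There are $\pl R$ of these, so $\deg\Theta\pl R$.

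Evaluation at~$x$ is a homomorphism $\mathcal A\to\kb$. It extends to the integral extension $\mathcal A[g_1]$. Let~$z$ be the image of~$g_1$. From~\eqref{eq:g1} and the equality $y=\prod_lP_l(u)^{m_l}$, we find
\[z=\Bigl(\prod_lP_l(u)^{-b_l}\Bigr)^p.\]
So~$z$ is a $p$-th power in~$\ks$, and $\partial z=0$. Now put
\[D\Theta=\Theta^\partial+\sum_{i=1}^s\Theta_{U_i}U_i'\in k'[U_1,\dots,U_s,U_1',\dots,U_s',Z].\]
Differentiating the equality $\Theta(u_1,\dots,u_s,z)=0$ shows that $D\Theta$ vanishes at $(u_1,\dots,u_s,\partial u_1,\dots,\partial u_s,z)$. Take the resultant of~$\Theta$ and~$D\Theta$ with respect to~$Z$, and then its norm from~$k'$ to~$k$. This gives a polynomial over~$k$, of degree $\pl R$, that vanishes at $(u_1,\dots,u_s,\partial u_1,\dots,\partial u_s)$.

Suppose that this polynomial is non-zero. As $q\log(qH)\le R$, Proposition~\ref{prop:diff} shows that one of the numbers $H(x_i)$ or $\rho(x_i,x_l)$, with $i,l\le s$ and $i\ne l$, is at most~$R^{\kappa_0}$. Here~$\kappa_0$ depends only on~$n$. But all these numbers exceed~$R^\lambda$. We choose $\lambda\ge\kappa_0$, and conclude that the resultant is zero.

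The polynomial~$\Theta$ is irreducible over $\mathcal E_0(U_1',\dots,U_s')$. Since it is monic, $D\Theta$ has smaller degree in~$Z$. Therefore $D\Theta=0$. This means that the coefficients of~$\Theta$ in~$\mathcal A_0$ are killed by~$\partial$ and by all the partial derivatives, so they are $p$-th powers. Hence~$g_1$ is a root of a separable polynomial over~$\mathcal E^p$. It is also purely inseparable over~$\mathcal E^p$, so $g_1\in\mathcal E^p$. This proves Proposition~\ref{prop:log}.\qed

\subsection{Eliminating the logarithm}

Among the special subvarieties that contain~$x$ and on which~$F$ is constant, choose one of maximal dimension, and call it~$S$. Let~$s$ be its dimension and~$\Delta$ its complexity, and put $M=qd\delta\Delta$. We have to show that $\Delta\pl qd\delta$.

Let $\Sigma\subset S$ be the union of the zero loci of the~$P_l$ on~$S$ and of the intersections $S\cap S'$, where~$S'$ runs over the special subvarieties of complexity at most~$\Delta$ that do not contain~$S$. There are $\pl M$ such~$S'$, each of degree $\pl M$. By Bézout's theorem, $\Sigma$ is a proper closed subset of~$S$, and the sum of the degrees of its components is $\pl M$.

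We claim that $S\setminus\Sigma$ contains a CM-point~$\tilde x$ whose coordinates have CM height $\pl M$. If $s=0$, take $\tilde x=x$. Otherwise, a description~\eqref{eq:special} of~$S$ with complexity~$\Delta$ gives a finite surjective projection $S\to\Aff^s$. The image of~$\Sigma$ lies in a hypersurface of degree $\delta_1\pl M$. The singular moduli $j(A+\mathfrak f\F_{q^2}[T])$, for monic~$\mathfrak f$, are distinct and have CM height~$|\mathfrak f|^2$. So there is a set of more than~$\delta_1$ singular moduli of CM height $\pl M$. Some point of~$\Aff^s$ with coordinates in this set lies outside the hypersurface. By~\eqref{eq:Hrho}, any of its preimages in~$S$ can be taken as~$\tilde x$.

We have $F(\tilde x)=F(x)\in L$. By Proposition~\ref{prop:log}, the point~$\tilde x$ lies on a special subvariety~$\tilde S$ on which~$F$ is constant, of complexity
\[\tilde\Delta\pl qd\delta\log(q\Delta).\]
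If $\tilde\Delta\le\Delta$, then $S\subset\tilde S$, because $\tilde x\notin\Sigma$. The maximality of~$S$ then gives $S=\tilde S$. So $\Delta\le\tilde\Delta$ in every case, and~\eqref{eq:absorb} yields $\Delta\pl qd\delta$. Theorem~\ref{th:main} is proved.\qed

\section{Proof of Theorem~\ref{th:main-2}}
\label{sec:main-2}

\subsection{Reduction}

Apply Theorem~\ref{th:main} to $F=\prod_if(X_i)^{m_i}$, taking for the~$P_l$ the numerators and the denominators of the $f(X_i)$. The point $x=(x_1,\dots,x_n)$ lies on a special subvariety~$S$, of complexity $\pl qd\delta$, on which~$F$ is constant. If~$S$ is a point, its complexity is $\max_iH(x_i)$, and we are done.

Suppose that $\dim S>0$. By~\eqref{eq:special}, $S$ is the product of a point and of $\dim S$ curves. Choose one of these curves, and let~$I$ be the set of its coordinates. For $z\in\Omega$, let $\iota_z:k^2\to\Ci$ be the map $(a,b)\mapsto az+b$. Every root of $\Phi_N(j(z),Y)$ is a function $z\mapsto j(\iota_z\Lambda)$ for some $A$-lattice $\Lambda\subset k^2$. So the chosen curve is parametrized by
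\[z\longmapsto\bigl(j(\iota_z\Lambda_i)\bigr)_{i\in I}\]
for certain lattices $\Lambda_i\subset k^2$. They are pairwise non-homothetic, because the~$x_i$ are distinct. Since~$F$ is constant on~$S$, the function
\begin{equation}
\label{eq:constant}
\prod_{i\in I}f\bigl(j(\iota_z\Lambda_i)\bigr)^{m_i}
\end{equation}
is a non-zero constant.

Let~$\mathcal Z$ be the set of zeros and poles of~$f$ in~$\kb$, which is finite and non-empty. We shall find $z\in\Omega$ such that $j(\iota_z\Lambda_i)\in\mathcal Z$ for exactly one $i\in I$. The function~\eqref{eq:constant} has a zero or a pole at such a point, and this contradiction will finish the proof.

\subsection{Isolating one lattice}

Choose a lattice in~$\Ci$ whose invariant lies in~$\mathcal Z$, and let~$\mathcal V$ be the $k$-vector space it spans. The field $K=\{\beta\in\Ci:\beta\mathcal V\subset\mathcal V\}$ is either~$k$ or a quadratic extension of~$k$. The set~$\mathcal S$ of lattices in~$\mathcal V$ with invariant in~$\mathcal Z$ is a finite, non-empty union of $K^\times$-orbits.

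For a prime~$\ell$ of~$A$, every lattice in~$\mathcal V$ defines a vertex of the Bruhat--Tits tree~$\mathcal T_\ell$ of~$\mathcal V$ at~$\ell$. This tree is regular of valency $|\ell|+1\ge3$. We define a $K^\times$-stable subtree~$\mathcal T_\ell^0$ as follows. If $K=k$, it is an arbitrary single vertex. Otherwise it consists of the vertices represented by $\OO_K$-stable lattices. In the second case, a generator of~$\OO_K$ does not act as a scalar on $\Lambda/\ell\Lambda$, so it has at most two eigenlines there. In both cases, then, a vertex of~$\mathcal T_\ell^0$ has at most two neighbours in~$\mathcal T_\ell^0$.

Call the distance to~$\mathcal T_\ell^0$ the \textsl{$\ell$-depth}. At every vertex of~$\mathcal T_\ell$ there is an \textsl{outward} edge, meaning one that increases the $\ell$-depth. The $\ell$-depth keeps increasing along any path without backtracking that begins with an outward edge.

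Let $\ell_1,\dots,\ell_c$ be the primes at which the lattices $\Lambda_i\subset k^2$ do not all define the same vertex. We make one choice in~$\mathcal V$ and one in~$k^2$.

\begin{itemize}
\item The vector of depths at $\ell_1,\dots,\ell_c$ takes finitely many values on~$\mathcal S$. Choose $\Lambda\in\mathcal S$ for which it is largest in the lexicographic order.

\item Define $I=I^{(0)}\supset I^{(1)}\supset\dots\supset I^{(c)}$ inductively. In the tree of~$k^2$ at~$\ell_t$, the vertices of the~$\Lambda_i$ with $i\in I^{(t-1)}$ span a finite subtree. Choose a leaf of this subtree, or its only vertex if it has just one. Let $I^{(t)}$ consist of the $i\in I^{(t-1)}$ that define the chosen vertex. Choose an edge~$\varepsilon_t$ at this vertex such that the rest of the subtree lies beyond~$\varepsilon_t$.
\end{itemize}

Two lattices that define the same vertex at every prime are homothetic, since~$A$ is principal. Therefore $I^{(c)}$ consists of a single index~$i_0$.

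The edges at the vertex of~$\Lambda$ in~$\mathcal T_\ell$ correspond to the lines in $\Lambda/\ell\Lambda$, and $\SL_2(A)$ acts transitively on $\prod_t\mathbb P^1(A/\ell_t)$. Hence there is a $k$-linear isomorphism $\iota:k^2\to\mathcal V$ that sends~$\Lambda_{i_0}$ to~$\Lambda$ and each~$\varepsilon_t$ to an outward edge.

Let $i\in I\setminus\{i_0\}$, and let~$t$ be the least index with $i\notin I^{(t)}$. Then $\iota\Lambda_i$ has the same depths as~$\Lambda$ at $\ell_1,\dots,\ell_{t-1}$, and a larger depth at~$\ell_t$. By the choice of~$\Lambda$, we have $\iota\Lambda_i\notin\mathcal S$, that is, $j(\iota\Lambda_i)\notin\mathcal Z$. On the other hand, $j(\iota\Lambda_{i_0})\in\mathcal Z$. Finally, $\iota$ is a scalar multiple of~$\iota_z$ for some $z\in\Omega$. This~$z$ has the required property, and Theorem~\ref{th:main-2} follows.\qed

\end{document}
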